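# Almost-perfect packings in random geometric graphs without the nibble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Cushman, Dudek and Pérez-Giménez proved that almost all edges of a random geometric graph of large average degree can be covered by edge-disjoint triangles, or by edge-disjoint copies of any fixed unit-distance graph. Their proof rests on Kahn's form of the Rödl nibble. We give a short, self-contained proof that uses only linear algebra over a finite field and Chebyshev's inequality. It treats all dimensions at once, applies to more graphs and gives a polynomial error term.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent uniform points of $[0,1]^d$, and let $r=r(n)$. The graph $G_{\rm cube}$ joins two of these points if their Euclidean distance is at most $r$. The graph $G_{\rm tor}\supseteq G_{\rm cube}$ is defined in the same way, using the distance in the torus $\mathbb R^d/\mathbb Z^d$.

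Throughout, $F$ is a fixed graph with at least one edge. We write $e(G)$ for the number of edges of $G$, and $\nu_F(G)$ for the largest number of edge-disjoint copies of $F$ in $G$. "A.a.s." means with probability tending to $1$ as $n\to\infty$.

Let $\mathcal U(d)$ be the class of graphs $F$ for which there are points $z_v\in\mathbb R^d$ ($v\in V(F)$), not necessarily distinct, with $\|z_u-z_v\|=1$ for every edge $uv$.

### Previous work

The following is the main result of Bennett, Cushman, Dudek and Pérez-Giménez [1, Theorems 2 and 4].

**Theorem A.** *Let $d\ge1$ and $\delta>0$, let $F=K_3$ or $F\in\mathcal U(d)$, and let $G$ be $G_{\rm tor}$ or $G_{\rm cube}$. There are constants $\kappa_2,\kappa_3>0$ such that, if $\kappa_2n^{-1/d}\le r\le\kappa_3$, then a.a.s.*
$$\nu_F(G)\ge(1-\delta)\,\frac{e(G)}{e(F)}.$$
*On the torus, $\kappa_3$ does not depend on $\delta$, and $\kappa_3=1/2$ when $F=K_3$.*

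They deduce Tuza's conjecture for these graphs (see Section 5). As reported in [1], Burggraf had obtained a version of the triangle case in the square, and the case of $\mathcal U(d)$ settles a conjecture of his.

The proof in [1] is the only one I know of. It divides the torus into cells and equalises their occupancies, using Chernoff bounds and negative correlation at many scales. It then builds a fractional packing, bounds its codegrees, and applies Kahn's theorem [4] on near-optimal hypergraph matchings, which depends on the Rödl nibble. Triangles in dimension $1$ need a separate construction and a separate error analysis.

### What is new

A **uniform drawing** of $F$ in $\mathbb R^d$ is a family of bounded random vectors $Z_v\in\mathbb R^d$ ($v\in V(F)$) such that $Z_u-Z_v$ is uniformly distributed on the unit ball for every edge $uv$.

**Theorem 1.** *Suppose that $F$ has a uniform drawing in $\mathbb R^d$. There are constants $\alpha,C>0$ such that, for every $r=r(n)\in(0,1/2]$, a.a.s.*
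$$\nu_F(G_{\rm tor})\ge\bigl(1-C(nr^d)^{-\alpha}\bigr)\frac{e(G_{\rm tor})}{e(F)},\qquad
\nu_F(G_{\rm cube})\ge\bigl(1-C(nr^d)^{-\alpha}-Cr\bigr)\frac{e(G_{\rm cube})}{e(F)}.$$

**Lemma 2.** *(a) Every $F\in\mathcal U(d)$ has a uniform drawing in $\mathbb R^d$. (b) Every $4$-colourable graph has a uniform drawing in $\mathbb R$.*

These two statements imply Theorem A in full. The triangle is covered by (a) when $d\ge2$ and by (b) when $d=1$. Choose $\kappa_2$ with $C\kappa_2^{-d\alpha}\le\delta/2$. Take $\kappa_3=1/2$ on the torus and $\kappa_3=\min\{1/2,\delta/(2C)\}$ on the cube.

The main contribution is the simpler proof. An explicit half-page construction (Lemma 3) replaces Kahn's theorem, so no hypergraph matching theorem or codegree estimate is needed. Two applications of Chebyshev's inequality replace all the concentration arguments. The proof also gives three improvements.

- The error term is polynomial, so $\kappa_2$ is polynomial in $1/\delta$.
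- On the torus, $\kappa_3=1/2$ works for every $F\in\mathcal U(d)$.
- Almost-perfect $K_4$-packings exist in dimension $1$. The authors of [1, Section 6] suspected that the smallest such dimension is $3$.

### Sources of the ideas

The graph of cells and the use of a randomly scaled, rotated and translated drawing, including Lemma 2(a), come from [1].

Lemma 3 follows a classical principle of Wilson [6, 7]: find a base copy whose edges lie in prescribed classes, and take its images under a group. The lifting of strong difference families [2] works in the same way. Those constructions use cyclotomic classes. We use classes of slopes, for which the base copy is found by solving linear equations.

The set $\{0,1,4,6\}$ in the proof of Lemma 2(b) is a classical perfect difference family; see [5] for that subject.

## 2. Uniform drawings

*Proof of Lemma 2.* (a) Let $A$ be a uniformly random orthogonal $d\times d$ matrix. Let $R$ be the length of an independent uniform point of the unit ball. Put $Z_v=RAz_v$. For an edge $uv$, the vector $A(z_u-z_v)$ is uniform on the unit sphere, so $Z_u-Z_v$ is uniform on the unit ball.

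(b) Vertices of the same colour can share a position, so it suffices to draw $K_4$. The differences of distinct elements of $\{0,1,4,6\}$ are $\pm1,\dots,\pm6$, each occurring once. Let $D\in\mathbb Z^4$ be the zero vector with probability $1/13$, and otherwise a uniformly random permutation of $(0,1,4,6)$. For $u\ne v$, the difference $D_u-D_v$ is then uniform on $\{-6,\dots,6\}$.

Take independent copies $D^{(1)},D^{(2)},\dots$ of $D$ and put
$$Z_v=2\sum_{j\ge1}13^{-j}D^{(j)}_v .$$
The number $(Z_u-Z_v+1)/2$ has the independent uniform base-$13$ digits $D_u^{(j)}-D_v^{(j)}+6$. Hence $Z_u-Z_v$ is uniform on $[-1,1]$. ∎

## 3. An explicit packing of a blow-up

For a graph $H$, let $H(N)$ be the graph obtained by replacing each vertex by $N$ vertices and each edge by a complete bipartite graph $K_{N,N}$. A *homomorphism* $F\to H$ is a map $V(F)\to V(H)$ that sends edges to edges.

**Lemma 3.** *Let $F$ have $k$ vertices, let $q$ be a prime power, and put $N=q^{4k}$. Let $\varphi_1,\dots,\varphi_t:F\to H$ be homomorphisms, with repetitions allowed. Suppose that each edge of $H$ equals $\varphi_i(e)$ for at most $q$ pairs $(i,e)$ with $e\in E(F)$. Then*
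$$\nu_F(H(N))\ge(1-N^{-1/2})\,\frac{tN^2}{q}.$$

*Proof.* Let $V(F)=\{1,\dots,k\}$. Let $K$ be the field with $q^{2k}=\sqrt N$ elements, and fix a nonzero $\mathbb F_q$-linear map $\pi:K\to\mathbb F_q$. Identify the vertex set of $H(N)$ with $V(H)\times K^2$. If two points of the plane $K^2$ have different first coordinates, define the *colour* of the pair to be $\pi(s)$, where $s$ is the slope of the line through them.

**Every colour pattern occurs.** Given any $c_{uv}\in\mathbb F_q$ for $1\le u<v\le k$, we find distinct points $P_1,\dots,P_k\in K^2$ such that each pair $P_uP_v$ has colour $c_{uv}$.

Choose $x_1,\dots,x_k\in K$ in turn, linearly independent over $\mathbb F_q$, so that $\pi(x_ux_v)=c_{uv}$ for $u<v$. To see that this is possible, note that the bilinear form $\pi(xy)$ is nondegenerate because $K$ is a field. The $v-1$ linear equations for $x_v$ are therefore independent and have $q^{2k-v+1}>q^{v-1}$ solutions. So some solution lies outside the span of $x_1,\dots,x_{v-1}$.

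Now put $P_v=(-1/x_v,\;x_v)$. The slope of $P_uP_v$ is
$$\frac{x_u-x_v}{1/x_v-1/x_u}=x_ux_v,$$
so its colour is $c_{uv}$.

**Many maps preserve colours.** Let $\Gamma$ be the set of bijections of $K^2$ of the form
$$(x,y)\mapsto\bigl(ax+b,\ a(y+wx)+b'\bigr),\qquad a\in K\setminus\{0\},\quad b,b'\in K,\quad w\in\ker\pi .$$
Then $|\Gamma|=(|K|-1)|K|^3/q=(1-N^{-1/2})N^2/q$. Such a map multiplies differences of first coordinates by $a$ and adds $w$ to slopes. Hence it preserves colours. It is also determined by the images of any two points with different first coordinates: these give $a$ and $w$, and then $b$ and $b'$.

**The packing.** By hypothesis, we can give each pair $(i,e)$ a colour in $\mathbb F_q$ so that pairs with the same image $\varphi_i(e)$ get different colours. For each $i$, choose distinct points $P_{i,1},\dots,P_{i,k}$ such that, for every edge $uv$ of $F$, the pair $P_{i,u}P_{i,v}$ has the colour of $(i,uv)$. For each $i$ and each $\gamma\in\Gamma$, the injective map
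$$v\mapsto\bigl(\varphi_i(v),\ \gamma(P_{i,v})\bigr)$$
gives a copy of $F$ in $H(N)$.

Consider an edge of one of these copies. Its projection to $H$ and the colour of its projection to $K^2$ together determine the pair $(i,uv)$ from which it comes. Since $\varphi_i(u)\ne\varphi_i(v)$, we know which end comes from $u$ and which from $v$. Thus we know $\gamma(P_{i,u})$ and $\gamma(P_{i,v})$, and these determine $\gamma$. So the $t|\Gamma|$ copies are edge-disjoint. ∎

## 4. Proof of Theorem 1

Isolated vertices of $F$ do not affect $\nu_F$ once $n\ge|V(F)|$, so assume that there are none. Let $k=|V(F)|$ and fix a uniform drawing $(Z_v)$. Implied constants depend only on $F$, $d$ and this drawing. Let $\theta$ be the volume of the unit ball in $\mathbb R^d$, and put
$$m=\tfrac12\theta r^dn^2,\qquad h=d(4k^2+1).$$
We prove the theorem with $\alpha=1/h$. We may assume that $nr^d$ exceeds a large constant, since otherwise the bounds are trivial for large $C$.

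Let $L$ be the largest power of $2$ with $L^h\le nr^d$, so that $1/L\le2(nr^d)^{-\alpha}$. Set
$$q=L^{dk},\qquad N=q^{4k}=L^{h-d},\qquad M=\lfloor(n/N)^{1/d}\rfloor .$$
Then $L\le r(n/N)^{1/d}<2^{h/d}L$. Since $r\le1/2$, it follows that
$$M\ge L,\qquad rM=\Theta(L),\qquad (1-O(1/L))\,n\le NM^d\le n. \tag{1}$$
Also $M\to\infty$ as $n\to\infty$, because $n<N(M+1)^d\le(M+1)^h$.

Divide the torus into $M^d$ cubic cells of side $1/M$. Let $H$ be the graph on the cells in which two distinct cells are adjacent if every point of one is within toroidal distance $r$ of every point of the other. Call the vertices of $H(N)$ *slots*, so that each cell has $N$ slots.

All neighbours of a cell lie inside one ball of radius $r$. Hence every slot has degree at most
$$N\cdot\theta r^dM^d\le 2m/n. \tag{2}$$

### Step 1: packing $H(N)$

Put $\rho=r-2\sqrt d/M=(1-O(1/L))r$. Let $U$ be a uniform point of the torus, independent of the drawing. For $v\in V(F)$, let $\Phi(v)$ be the cell containing $U+\rho Z_v$.

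Let $uv$ be an edge of $F$. The point $U+\rho Z_u$ is uniform on the torus and independent of the drawing. Given this point, $U+\rho Z_v$ is uniform on the ball of radius $\rho<1/2$ around it. So for all cells $x,y$,
$$\Pr\bigl(\Phi(u)=x,\ \Phi(v)=y\bigr)\le\beta:=\frac{1}{\theta\rho^dM^{2d}}. \tag{3}$$

Cells have diameter at most $\sqrt d/M$, so $\Phi(u)$ and $\Phi(v)$ are equal or adjacent. By (3) and (1), they are equal with probability at most $M^d\beta=O(1/L)$. Thus $\Phi$ is a homomorphism $F\to H$ with probability $1-O(1/L)$.

Make a list in which each homomorphism $\varphi:F\to H$ appears $\lfloor T\Pr(\Phi=\varphi)\rfloor$ times, where
$$T=\frac{q}{2e(F)\beta}=\Theta(qL^dM^d).$$
Sum (3) over both orientations of all edges of $F$. This shows that the list uses each edge of $H$ at most $2e(F)\beta T=q$ times, counted with multiplicity. So the list satisfies the hypothesis of Lemma 3.

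The drawing is bounded and $\rho M=O(L)$. Once the cell of one vertex is known, there are therefore $O(L^d)$ possible cells for each other vertex. So $\Phi$ takes only $O(M^dL^{d(k-1)})=O(T/L)$ values. Rounding down loses less than $1$ for each value, so the list has length at least $(1-O(1/L))T$. Lemma 3 and (1) now give
$$\nu_F(H(N))\ \ge\ (1-O(1/L))\,\frac{\theta\rho^d(NM^d)^2}{2e(F)}\ \ge\ (1-O(1/L))\,\frac{m}{e(F)}. \tag{4}$$

### Step 2: filling the slots with the random points

Let $n_x$ be the number of the points $X_i$ in cell $x$, and put $\mu=n/M^d\ge N$. Let $B=\sum_x\binom{n_x}2$ be the number of pairs of points that share a cell.

Each of $e(G_{\rm tor})$ and $B$ is a sum of indicators, one for each pair $\{i,j\}$. In each sum the indicators are pairwise independent, because the conditional probability of the event for $\{i,j\}$, given $X_i$, does not depend on $X_i$. So each variance is at most the corresponding mean. The means are at most $m$ and $n\mu/2$, respectively. Since $L^2\le nr^d$, Chebyshev's inequality gives
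$$\Pr\Bigl(e(G_{\rm tor})>m+\frac mL\Bigr)\le\frac{L^2}{m}=O(1/n),\qquad
\Pr\Bigl(B>\frac{n\mu}2+\frac n2\Bigr)\le\frac{2}{M^d}.$$
Both bounds tend to $0$. Assume from now on that neither event occurs. Then
$$\sum_x(n_x-\mu)^2=n+2B-n\mu\le2n.$$

In each cell $x$, put $\min\{n_x,N\}$ of its points into distinct slots. By the Cauchy–Schwarz inequality, the number of empty slots is at most
$$\sum_x|n_x-\mu|\le\sqrt{2nM^d}\le n\sqrt{2/N}=O(n/L).$$

Take the packing in (4) and discard every copy that uses an empty slot. By (2), each slot lies in at most $2m/n$ copies, so we discard $O(m/L)$ copies. By the definition of $H$, the remaining copies are edge-disjoint copies of $F$ in $G_{\rm tor}$. Since $e(G_{\rm tor})\le(1+1/L)m$, this proves the first bound.

For the cube, also discard every copy that uses a cell coming within distance $r$ of the boundary of $[0,1]^d$. Such cells form a fraction at most $2d(r+1/M)=O(r)$ of all cells. They contain $O(rn)$ slots, so we lose a further $O(rm)$ copies. No edge of a remaining copy wraps around the torus, so these copies lie in $G_{\rm cube}$. Since $e(G_{\rm cube})\le e(G_{\rm tor})$, the second bound follows. ∎

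This completes the proof of Theorem 1, and hence of Theorem A.

## 5. The consequence for Tuza's conjecture

Write $\nu=\nu_{K_3}$, and let $\tau(G)$ be the least number of edges that meet all triangles of $G$. Tuza conjectured that $\tau(G)\le2\nu(G)$ for every graph $G$. For completeness we derive the following result of [1]. Its sparse part is a routine moment calculation, as it is in [1].

**Corollary 4** ([1, Theorem 1 and Corollary 3]). *Let $G$ be $G_{\rm tor}$ or $G_{\rm cube}$, and let $Y$ be its number of triangles.*

*(a) For every $\delta>0$ there is $\kappa_1>0$ such that a.a.s. $\nu(G)\ge(1-\delta)Y$ whenever $r\le\kappa_1n^{-1/d}$.*

*(b) There are $\kappa_1,\kappa_2,\kappa_3>0$, with $\kappa_3=1/2$ on the torus, such that a.a.s. $\tau(G)\le2\nu(G)$ whenever $r\in[0,\kappa_3]\setminus[\kappa_1n^{-1/d},\kappa_2n^{-1/d}]$.*

*Proof.* (a) Take $\kappa_1\le1$ and put $\lambda=nr^d\le\kappa_1^d$. Let $Y'$ count the pairs of triangles that share an edge. Removing one triangle from each such pair shows that $\nu(G)\ge Y-Y'$.

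By considering a spanning tree, we see that a fixed connected graph on $j$ vertices has $O(n\lambda^{j-1})$ copies in $G$ in expectation. Hence $\mathbb EY'=O(n\lambda^3)$. Vertex-disjoint configurations are independent, and overlapping ones form a connected graph on at least three vertices. So $Y$ and $Y'$ both have variance $O(n\lambda^2)$. Also $\mathbb EY=\Omega(n\lambda^2)$, since a point and any two others within distance $r/2$ of it form a triangle.

If $\lambda\le n^{-2/5}$, then $\mathbb EY'=O(n^{-1/5})$, so a.a.s. $Y'=0$. Otherwise $\mathbb EY=\Omega(n^{1/5})$, and both variances are $O(\mathbb EY)$. Choose $\kappa_1$ so small that $\mathbb EY'\le\frac\delta4\mathbb EY$. Chebyshev's inequality then gives, a.a.s., $Y'\le\frac\delta2\mathbb EY\le\delta Y$.

(b) In the lower range, use (a) with $\delta=1/2$ and the bound $\tau(G)\le Y$. In the upper range, Theorem A with $\delta=1/4$ gives $\nu(G)\ge e(G)/4$. Moreover $\tau(G)\le e(G)/2$, since every graph can be made bipartite by deleting at most half its edges. ∎

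We do not treat the remaining range $r=\Theta(n^{-1/d})$, which is also left open in [1], or the separate negative result of [1] on large cliques.

**Remark.** Lemma 2(b), and hence Theorem 1 in dimension $1$, extends to all $5$-colourable graphs. Use the following known perfect difference family (see [3, 5] for background):
$$\{0,14,26,51,60\},\quad\{0,15,31,55,59\},\quad\{0,10,23,52,58\},$$
$$\{0,3,36,56,57\},\quad\{0,7,18,45,50\},\quad\{0,8,30,47,49\}.$$
The positive differences within these blocks are $1,\dots,60$, each occurring once. Let $D\in\mathbb Z^5$ be zero with probability $1/121$, and otherwise a uniformly random ordering of a uniformly random block. Then repeat the proof of Lemma 2(b) in base $121$.

## References

1. P. Bennett, R. Cushman, A. Dudek and X. Pérez-Giménez, *Almost-perfect packings and Tuza's conjecture in the random geometric graph*, arXiv preprint, June 2026.
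2. M. Buratti, *Old and new designs via difference multisets and strong difference families*, J. Combin. Des. 7 (1999), 406–425.
3. C. J. Colbourn and J. H. Dinitz (eds.), *Handbook of Combinatorial Designs*, 2nd ed., Chapman & Hall/CRC, 2007.
4. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996), 149–157.
5. H. Liu, T. Feng, X. Wang and M. Zhang, *Perfect difference families, perfect systems of difference sets and their applications*, arXiv:2510.20446.
6. R. M. Wilson, *Cyclotomy and difference families in elementary abelian groups*, J. Number Theory 4 (1972), 17–47.
7. R. M. Wilson, *Decompositions of complete graphs into subgraphs isomorphic to a given graph*, Congressus Numerantium XV (1975), 647–659.
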